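\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\sn}{\mathbb S}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Berger's quarter-pinching bound for almost K{\"a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K{\"a}hler metric in real dimension at least four is never strictly $1/4$-pinched. We prove the same for every metric compatible with a symplectic form on a closed manifold. From dimension eight onwards compactness is not needed, and the bound holds at each point of any quasi-K{\"a}hler manifold, whereas in dimensions four and six it fails locally. This extends, with the optimal constant, the non-existence of almost K{\"a}hler structures on hyperbolic manifolds.
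\end{abstract}

\maketitle

\section{Introduction}

A parallel complex structure keeps a curved metric at a definite distance from the real space forms. By a theorem of Berger~\cite{Be2}, the sectional curvatures of a K{\"a}hler manifold of real dimension at least four satisfy, at every point,
\begin{equation}\label{berger}
\max |K| \geq 4 \min |K| ,
\end{equation}
with equality for the complex projective and hyperbolic spaces. A metric for which \eqref{berger} fails at a point is called \emph{strictly $1/4$-pinched} there, whatever the sign of its curvature. The same threshold governs the rigidity theorems of Hern{\'a}ndez~\cite{He} and Yau and Zheng~\cite{YZ}.

If the K{\"a}hler form is merely closed, the structure is \emph{almost K{\"a}hler}. Every symplectic manifold carries an infinite-dimensional family of such metrics, their holonomy need not be reduced, and one may ask whether \eqref{berger} survives. In positive curvature it does, since non-negative isotropic curvature makes an almost K{\"a}hler structure K{\"a}hler~\cite{HL}. Negative curvature is harder, because the Bochner formula then has the wrong sign, and even the case of constant curvature was long open. Olszak~\cite{Ol} excluded it in dimensions at least eight, and the remaining dimensions were treated by Oguro and Sekigawa~\cite{OS} and Armstrong~\cite{Ar2}, cf.\ the survey~\cite{AD}. Negatively curved almost K{\"a}hler manifolds have recently been studied under a smallness assumption on the Nijenhuis tensor~\cite{HZ} but, to our knowledge, the validity of \eqref{berger} for them has remained undecided.

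We answer this question, and do so in the larger class of quasi-K{\"a}hler manifolds, which also contains the nearly K{\"a}hler ones. In dimensions at least eight, \eqref{berger} holds at every point of every quasi-K{\"a}hler manifold (Theorem~\ref{local}). In dimensions four and six, there are local almost K{\"a}hler metrics with curvature arbitrarily close to $-1$ (Proposition~\ref{examples}). Nevertheless, a closed quasi-K{\"a}hler manifold of negative curvature and of any dimension at least four satisfies \eqref{berger} at some point (Theorem~\ref{closed}). Consequently, no closed almost K{\"a}hler manifold of dimension at least four is strictly $1/4$-pinched, even in the pointwise sense. We also obtain restrictions on conformal classes and on contact metric manifolds.

The starting point is a curvature identity of Gray~\cite{Gr}, which comes from the second covariant derivative of $J$ and factors one block of the curvature operator through the Nijenhuis tensor. In constant curvature, comparing ranks in this identity is a known route to Olszak's theorem. Pinching does not control the curvature operator on all bivectors, but it does so on decomposable ones, and we therefore look for a decomposable bivector in the kernel of the Nijenhuis tensor. Projective geometry provides one in high dimensions. In dimensions four and six, its absence imposes known relations on the Chern classes~\cite{Ar1,Br}, which we show to be incompatible with the curvature assumption.

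All manifolds are smooth and connected. For an almost Hermitian manifold $(M^{2m},g,J)$, we put $\omega=g(J\cdot,\cdot)$ and denote by $T^{1,0}$ and $T^{0,1}$ the eigenbundles of $J$ for the eigenvalues $i$ and $-i$. Tensors are extended complex multilinearly, so $g$ vanishes on $T^{1,0}\times T^{1,0}$. A family of complex vectors is \emph{unitary} if it is orthonormal for the Hermitian product $g(U,\bar V)$. Our conventions for the curvature are
$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}, \qquad R(X,Y,Z,W)=g(R(X,Y)Z,W).$$

\begin{definition}\cite{MM}
For complex tangent vectors $U$ and $V$, let
$$K(U,V)=R(U,V,\bar V,\bar U).$$
When $(U,V)$ is unitary, this real number depends only on the complex plane $\Pi$ spanned by $U$ and $V$, and is the \emph{complex sectional curvature} $K(\Pi)$. The plane is \emph{isotropic} if $g$ vanishes on $\Pi\times\Pi$, and $K(\Pi)$ is then called an \emph{isotropic curvature}.
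\end{definition}

On the complexification of a real plane, $K$ is the usual sectional curvature. If the curvature operator is definite, or semi-definite, all complex sectional curvatures have the corresponding sign.

\section{Isotropic curvature and the Nijenhuis tensor}

This section gathers three pointwise facts. The first relates isotropic curvature to pinching, the second expresses the curvature of planes in $T^{1,0}$ by the Nijenhuis tensor, and the third computes the trace of the first Chern form. We begin with the estimate used by Micallef and Moore~\cite{MM}.

\begin{lemma}\label{pinch}
Let $\Pi$ be an isotropic plane at a point of a Riemannian manifold and $E$ the real four-dimensional space with complexification $\Pi\oplus\bar\Pi$. Let $\epsilon=\pm1$ and assume that $a\leq \epsilon K\leq b$ on all real planes of $E$. Then
$$\epsilon K(\Pi)\geq \tfrac13(4a-b).$$
In particular, if $K(\Pi)=0$, then \eqref{berger} holds for the planes of $E$, hence also for those of the whole tangent space.
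\end{lemma}

\begin{proof}
A unitary basis of $\Pi$ has the form $Z=(e_1-ie_2)/\sqrt2$, $W=(e_3-ie_4)/\sqrt2$, with $(e_1,\dots,e_4)$ an orthonormal basis of $E$. Writing $K_{jk}=K(e_j,e_k)$, the first Bianchi identity gives
\begin{equation}\label{iso}
4K(Z,W)=K_{13}+K_{14}+K_{23}+K_{24}+2R(e_1,e_2,e_3,e_4).
\end{equation}
Berger's inequality~\cite{Be1}, applied to the restriction of $R$ to $E$, states that $|R(e_1,e_2,e_3,e_4)|\leq\frac23(b-a)$. Therefore $4\epsilon K(\Pi)\geq 4a-\frac43(b-a)$, which is the first assertion.

The second is trivial if some real plane of $E$ has zero curvature. Otherwise these planes all have curvature of the same sign $\epsilon$, and we take for $a$ and $b$ the extreme values of $|K|$ on them.
\end{proof}

\begin{remark}\label{connected}
In dimension $n\geq5$, the orthonormal four-frames of $\mathbb R^n$ form a connected space, so the bundle of isotropic planes of $M$ is connected. If no isotropic curvature vanishes, they all have the same sign. When the sectional curvature is negative, this sign is negative, since \eqref{iso} implies
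$$K(Z,W)+K(Z,\bar W)=\tfrac12(K_{13}+K_{14}+K_{23}+K_{24}).$$
\end{remark}

\begin{definition}
An almost Hermitian manifold is \emph{quasi-K{\"a}hler} if, for all tangent vectors $X$ and $Y$,
$$(\nabla_XJ)(Y)+(\nabla_{JX}J)(JY)=0 .$$
\end{definition}

Almost K{\"a}hler manifolds ($d\omega=0$) and nearly K{\"a}hler manifolds ($(\nabla_XJ)(X)=0$) are quasi-K{\"a}hler~\cite{Gr}. For the rest of this section, $(M^{2m},g,J)$ is quasi-K{\"a}hler and $U,V,Z,W$ are local sections of $T^{1,0}$.

Since $(\nabla_XJ)(V)=2i(\nabla_XV)^{0,1}$, the definition says exactly that
\begin{equation}\label{qk}
\nabla_{\bar U}V \text{ is a section of } T^{1,0}.
\end{equation}
The remaining part of $\nabla J$ and the Nijenhuis tensor are then described, up to constant factors, by the tensors
$$\alpha(U;V,W)=g(\nabla_UV,W),\qquad N(U,V)=[U,V]^{0,1}.$$
The first is skew-symmetric in $V$ and $W$, and the second is a complex linear bundle map $N\colon\Lambda^2T^{1,0}\to T^{0,1}$. Let
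$$\sigma(U,V,W)=\alpha(U;V,W)+\alpha(V;W,U)+\alpha(W;U,V),$$
a form of type $(3,0)$. As $\nabla$ is torsion-free,
\begin{equation}\label{Nalpha}
g(N(U,V),W)=\alpha(U;V,W)-\alpha(V;U,W)=\sigma(U,V,W)-\alpha(W;U,V).
\end{equation}
Moreover $\nabla\omega=2i(\alpha-\bar\alpha)$, so $d\omega=2i(\sigma-\bar\sigma)$. The structure is thus almost K{\"a}hler if and only if $\sigma=0$, which is automatic when $m=2$. In all dimensions, $\omega^{m-2}\wedge\sigma$ has type $(m+1,m-2)$ and vanishes, whence
\begin{equation}\label{balanced}
d(\omega^{m-1})=0 .
\end{equation}

Differentiating \eqref{qk} once more gives Gray's identity, whose proof we include.

\begin{lemma}\label{gray}\cite{Gr}
On a quasi-K{\"a}hler manifold,
$$K(Z,W)=\alpha\big(\overline{N(Z,W)};Z,W\big).$$
In particular, $N(Z,W)=0$ implies $K(Z,W)=0$. In the almost K{\"a}hler case, $K(Z,W)=-|N(Z,W)|^2$.
\end{lemma}

\begin{proof}
By the pair symmetry of $R$,
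$$K(Z,W)=g\big(\nabla_{\bar W}\nabla_{\bar Z}Z-\nabla_{\bar Z}\nabla_{\bar W}Z+\nabla_{[\bar Z,\bar W]}Z,\,W\big).$$
By \eqref{qk}, the first two vectors lie in $T^{1,0}$ and do not contribute. For the same reason, only the $(1,0)$-part of $[\bar Z,\bar W]$ contributes to the third term, and this part is $\overline{N(Z,W)}$. If $\sigma=0$, Equation~\eqref{Nalpha} gives $\alpha(U;Z,W)=-g(N(Z,W),U)$ for every $U$, and the last formula follows.
\end{proof}

Let $D$ be the Hermitian connection on $T^{1,0}$ obtained by projecting $\nabla$, and $\Theta$ the trace of its curvature $R^D$. The closed form $\frac{i}{2\pi}\Theta$ represents the first Chern class $c_1$ of $T^{1,0}$. The next formula is a version, adapted to our purpose, of the usual expression of the Hermitian scalar curvature (cf.~\cite{AD} for the almost K{\"a}hler case).

\begin{proposition}\label{chern}
Let $\{Z_j\}_{j=1,\dots,m}$ be a local unitary frame of $T^{1,0}$ on a quasi-K{\"a}hler manifold. Then
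$$\sum_j\Theta(Z_j,\bar Z_j)=\sum_{j,k}K(\bar Z_j,Z_k)-\tfrac13|\sigma|^2,$$
where $|\sigma|^2=\sum_{j,k,l}|\sigma(Z_j,Z_k,Z_l)|^2$.
\end{proposition}

\begin{proof}
Write $\alpha_{jkl}$ and $\sigma_{jkl}$ for the components in the frame, $|\alpha|^2=\sum|\alpha_{jkl}|^2$, and $a_{jk}=(\nabla_{Z_j}Z_k)^{0,1}=\sum_l\alpha_{jkl}\bar Z_l$. The connections $\nabla$ and $D$ agree on $T^{1,0}$ in directions of type $(0,1)$, so
\begin{align*}
R(Z_j,\bar Z_j,Z_k,\bar Z_k)&=g(R^D(Z_j,\bar Z_j)Z_k,\bar Z_k)-g(\nabla_{\bar Z_j}a_{jk},\bar Z_k)\\
&=g(R^D(Z_j,\bar Z_j)Z_k,\bar Z_k)+g(a_{jk},\nabla_{\bar Z_j}\bar Z_k)\\
&=g(R^D(Z_j,\bar Z_j)Z_k,\bar Z_k)+|a_{jk}|^2 .
\end{align*}
By the first Bianchi identity, the left-hand side is $K(\bar Z_j,Z_k)-K(Z_j,Z_k)$. Summing over $j$ and $k$,
\begin{equation}\label{trace}
\sum_j\Theta(Z_j,\bar Z_j)=\sum_{j,k}K(\bar Z_j,Z_k)-\sum_{j,k}K(Z_j,Z_k)-|\alpha|^2 .
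\end{equation}
Lemma~\ref{gray}, Equation~\eqref{Nalpha} and the cyclic symmetry of $\sigma$ give
$$\sum_{j,k}K(Z_j,Z_k)=\sum_{j,k,l}\alpha_{ljk}\,\overline{(\sigma_{jkl}-\alpha_{ljk})}=\tfrac13|\sigma|^2-|\alpha|^2,$$
and it remains to substitute this in \eqref{trace}.
\end{proof}

\section{The local obstruction}

The vanishing of $N$ on a plane of $T^{1,0}$ amounts to $m$ complex linear conditions on its Pl{\"u}cker coordinates, while these planes depend on $2m-4$ parameters. Because the conditions are holomorphic, counting them is enough to produce a solution.

\begin{lemma}\label{count}
Let $P$ and $Q$ be complex vector spaces of the same dimension $m\geq4$ and $L\colon\Lambda^2P\to Q$ a complex linear map. Then $L(Z\wedge W)=0$ for some linearly independent vectors $Z$ and $W$.
\end{lemma}

\begin{proof}
The Grassmannian of planes in $P$ is a closed subvariety of $\mathbb P(\Lambda^2P)$ of dimension $2m-4$. A projective variety of dimension $d$ meets every linear subspace of codimension at most $d$. The subspace $\mathbb P(\ker L)$ has codimension at most $m$, and $m\leq 2m-4$.
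\end{proof}

\begin{theorem}\label{local}
Let $(M,g,J)$ be a quasi-K{\"a}hler manifold of real dimension at least eight. At every point, $T^{1,0}$ contains a plane of zero isotropic curvature. Consequently, every tangent space contains a $J$-invariant four-dimensional subspace on whose planes
$$\max|K|\geq4\min|K| .$$
There is no point at which $g$ is strictly $1/4$-pinched or has definite curvature operator.
\end{theorem}

\begin{proof}
Lemma~\ref{count}, applied to $N\colon\Lambda^2T^{1,0}_x\to T^{0,1}_x$, gives a plane $\Pi\subset T_x^{1,0}$ on which $N$ vanishes. This plane is isotropic, and $K(\Pi)=0$ by Lemma~\ref{gray}. The real space underlying $\Pi\oplus\bar\Pi$ is $J$-invariant, and Lemma~\ref{pinch} applies to it.
\end{proof}

Hyperbolic space is conformal to a flat K{\"a}hler manifold, so this obstruction does not pass to conformal metrics locally. It does on a closed manifold.

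\begin{corollary}
Let $(M,g,J)$ be a closed quasi-K{\"a}hler manifold of dimension at least eight. Every metric $\tilde g=e^{2f}g$ has an isotropic plane of zero curvature, and so is not strictly $1/4$-pinched at all points.
\end{corollary}

\begin{proof}
The two metrics have the same isotropic planes. At a critical point of $f$, the formula for a conformal change of curvature reads
$$e^{2f}\tilde K(\Pi)=K(\Pi)-\nabla df(Z,\bar Z)-\nabla df(W,\bar W),$$
for a $g$-unitary basis $(Z,W)$ of $\Pi$. A plane given by Theorem~\ref{local} therefore has $\tilde K\geq0$ at a maximum of $f$, and $\tilde K\leq0$ at a minimum. We conclude with Remark~\ref{connected} and Lemma~\ref{pinch}.
\end{proof}

There is also a consequence in odd dimensions. We normalize contact metric manifolds $(M,\eta,g)$ as in~\cite{Bl}, so that the unit sphere is one of them. The cone $(0,\infty)\times M$, with metric $dr^2+r^2g$ and form $\frac12d(r^2\eta)$, is then almost K{\"a}hler, and its almost complex structure preserves $H=\ker\eta$, where it does not depend on $r$. Blair showed that contact metrics are never flat in dimension at least five, and raised the problem of non-positive curvature~\cite{Bl}.

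\begin{corollary}
A contact metric manifold of dimension at least nine has, at every point, an isotropic plane of curvature $1$. In particular, at no point is its curvature operator non-positive, and at no point do its sectional curvatures lie in an interval $[-4a,-a]$ with $a\geq0$.
\end{corollary}

\begin{proof}
Let $Z$ and $W$ be sections of $H^{1,0}$ independent of $r$. Their bracket is tangent to $M$ and, the symplectic form of the cone being of type $(1,1)$, we have $\eta([Z,W])=-d\eta(Z,W)=0$. Hence the tensor $N$ of the cone maps $\Lambda^2H^{1,0}$ into $H^{0,1}$. Since $H^{1,0}$ has rank at least four, Lemmas~\ref{count} and~\ref{gray} give, at each point, a plane $\Pi\subset H^{1,0}$ of zero curvature in the cone. The hypersurface $r=1$ is isometric to $M$ and has shape operator $\pm\Id$, so the Gauss equation shows that $\Pi$ has curvature $1$ in $M$. The last assertion follows from Lemma~\ref{pinch} with $\epsilon=-1$ and $b=4a$.
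\end{proof}

\section{Dimensions four and six}

The nearly K{\"a}hler sphere $\sn^6$ shows that Theorem~\ref{local} needs its assumption on the dimension. We first check that this is also the case for almost K{\"a}hler metrics of negative curvature, so that any obstruction in low dimensions has to be global. We then obtain one from the Chern classes.

\begin{proposition}\label{examples}
For $m=2$ and $m=3$, a neighbourhood of the origin in $\mathbb R^{2m}$ carries an almost K{\"a}hler metric whose sectional curvatures at the origin are all equal to $-1$.
\end{proposition}

\begin{proof}
Let $(g_0,J_0,\omega_0)$ be the flat structure of $\C^m$ and $\zeta=e^{2\pi i/3}$. Consider the closed holomorphic form $\varphi=z_1\,dz_1\wedge dz_2$ if $m=2$, and
$$\varphi=z_1\,dz_2\wedge dz_3+\zeta z_2\,dz_3\wedge dz_1+\zeta^2z_3\,dz_1\wedge dz_2$$
if $m=3$. The skew-symmetric endomorphism $\Phi$ defined by $g_0(\Phi\cdot,\cdot)=\varphi+\bar\varphi$ anticommutes with $J_0$. Hence
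$$\gamma_0=\tfrac12\,g_0(J_0\Phi^2\cdot,\cdot)$$
is a real $(1,1)$-form with homogeneous quadratic coefficients. It is unchanged when $\varphi$ is multiplied by a constant of modulus one.

The constant real $(2,2)$-form $i\partial\bar\partial\gamma_0$ is a multiple of $\omega_0^2$. This is clear if $m=2$. If $m=3$, diagonal unitary matrices and cyclic permutations of the coordinates multiply $\varphi$ by constants of modulus one, so they preserve $i\partial\bar\partial\gamma_0$, and the only constant $(2,2)$-forms invariant under all of them are the multiples of $\omega_0^2$. As $i\partial\bar\partial(|z|^2\omega_0)=2\omega_0^2$, there is a real number $c$ such that
$$\gamma=\gamma_0+c|z|^2\omega_0$$
satisfies $\partial\bar\partial\gamma=0$.

By the Dolbeault lemma for polynomial forms, $\partial\gamma=-\bar\partial\psi$ for a $(2,0)$-form $\psi$ with homogeneous quadratic coefficients. Then $\partial\psi$ is a closed holomorphic $3$-form with linear coefficients. Subtracting from $\psi$ a holomorphic primitive with quadratic coefficients, we may assume that $\partial\psi=0$. The real form
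$$\omega=\omega_0+(\varphi+\bar\varphi)+\gamma+(\psi+\bar\psi)$$
is now closed, and non-degenerate near the origin. Write $\omega=g_0(A\cdot,\cdot)$, so that
$$A=J_0+\Phi+J_0\big(\tfrac12\Phi^2+c|z|^2\Id\big)+\Psi,$$
where $\Psi$ is quadratic and anticommutes with $J_0$. Squaring,
$$-A^2=(1+2c|z|^2)\Id+O(|z|^3).$$
Let $S$ be the positive square root of $-A^2$. Then $g=g_0(S\cdot,\cdot)$ and $J=S^{-1}A$ form an almost Hermitian structure with fundamental form $\omega$, that is, an almost K{\"a}hler structure, and
$$g=(1+c|z|^2)g_0+O(|z|^3).$$
At the origin, $g$ therefore has the curvature tensor of a space of constant curvature $-2c$, and its Christoffel symbols vanish. The linear part of $\omega$ is not zero, so $\nabla\omega\neq0$ at this point, and $N\neq0$ by \eqref{Nalpha}. Lemma~\ref{gray} then forces $-2c<0$, and we rescale $g$ and $\omega$ by the factor $2c$.
\end{proof}

For closed four-manifolds, we need two published results.
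\begin{itemize}
\item A closed oriented four-manifold of negative sectional curvature has positive Euler characteristic (Milnor, see~\cite{Ch}).
\item A closed minimal symplectic four-manifold with $c_1^2<0$ is diffeomorphic to an $\sn^2$-bundle over a surface (Taubes~\cite{Ta} when $b_+>1$ and Liu~\cite{Li} when $b_+=1$). Minimal means that it contains no symplectic sphere of self-intersection $-1$.
\end{itemize}

\begin{theorem}\label{closed}
Let $(M,g,J)$ be a closed quasi-K{\"a}hler manifold of dimension $2m\geq4$ and negative sectional curvature. Then some isotropic plane has zero curvature. In particular, $g$ is not strictly $1/4$-pinched at all points, and it has neither negative complex sectional curvature nor negative curvature operator.
\end{theorem}

\begin{proof}
By Lemma~\ref{pinch}, only the first assertion needs a proof, and by Theorem~\ref{local} we may take $m=2$ or $m=3$. Suppose that no isotropic curvature vanishes. By Lemma~\ref{gray}, $N$ is then non-zero on every non-zero decomposable element of $\Lambda^2T^{1,0}$. As $m\leq3$, all elements are decomposable, so
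$$N\colon\Lambda^2T^{1,0}\to T^{0,1}$$
is injective at every point.

Let $m=3$. Both bundles have rank three and are therefore isomorphic. Their first Chern classes are $2c_1$ and $-c_1$, so $3c_1=0$ (cf.~\cite{Br}) and $\Theta$ is exact. By \eqref{balanced} and Stokes' theorem, $\int_M\Theta\wedge\omega^2=0$, that is,
\begin{equation}\label{zero}
\int_M\sum_j\Theta(Z_j,\bar Z_j)\,dv_g=0 .
\end{equation}
On the other hand, all isotropic curvatures are negative, by Remark~\ref{connected}. For $j\neq k$, the vectors $\bar Z_j$ and $Z_k$ span an isotropic plane, so $K(\bar Z_j,Z_k)<0$. The number $K(\bar Z_j,Z_j)$ is the sectional curvature of a real $J$-invariant plane, and is negative too. Proposition~\ref{chern} now shows that the integrand in \eqref{zero} is negative everywhere, a contradiction.

Let $m=2$, so that $\omega$ is symplectic. The tensor $N$ is a nowhere vanishing section of the rank two bundle $(\Lambda^2T^{1,0})^*\otimes T^{0,1}$, whose second Chern class is $c_2+2c_1^2$. This gives Armstrong's relation~\cite{Ar1}
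$$2c_1^2=-\chi(M).$$
Since $\chi(M)>0$, we have $c_1^2<0$. By the Cartan--Hadamard theorem $\pi_2(M)=0$, so every sphere in $M$ is null-homologous and $M$ is minimal. It must then be an $\sn^2$-bundle over a surface. This is impossible, because the universal cover of such a bundle is not contractible.
\end{proof}

For almost K{\"a}hler structures, no assumption on the sign of the curvature is necessary.

\begin{corollary}\label{symplectic}
Let $(M,\omega)$ be a closed symplectic manifold of dimension at least four. Every metric compatible with $\omega$ satisfies $\max|K|\geq4\min|K|$ at some point, and at every point if the dimension is at least eight.
\end{corollary}

\begin{proof}
The second assertion is contained in Theorem~\ref{local}. If the first fails, the sectional curvature never vanishes and has a constant sign. It is not negative, by Theorem~\ref{closed}. If it were positive, Lemma~\ref{pinch} would make all isotropic curvatures positive, whereas planes in $T^{1,0}$ have non-positive curvature by Lemma~\ref{gray}.
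\end{proof}

\begin{remark}
The constant $4$ is attained in every dimension by compact quotients of complex hyperbolic space. It cannot be improved by requiring $J$ to be non-integrable, as one sees by making a $C^2$-small perturbation of their complex structure among those compatible with the K{\"a}hler form. We do not decide the case of equality, namely whether a closed almost K{\"a}hler manifold with $-4\leq K\leq-1$ and dimension at least four must be complex hyperbolic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} V.~Apostolov and T.~Dr\u{a}ghici, \emph{The curvature and the integrability of almost-K{\"a}hler manifolds: a survey}, arXiv:math/0302152.

\bibitem{Ar1} J.~Armstrong, \emph{On four-dimensional almost K{\"a}hler manifolds}, Quart. J. Math. Oxford \textbf{48} (1997), 405--415.

\bibitem{Ar2} J.~Armstrong, \emph{An ansatz for almost-K{\"a}hler, Einstein 4-manifolds}, J. Reine Angew. Math. \textbf{542} (2002), 53--84.

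\bibitem{Be1} M.~Berger, \emph{Sur quelques vari{\'e}t{\'e}s riemanniennes suffisamment pinc{\'e}es}, Bull. Soc. Math. France \textbf{88} (1960), 57--71.

\bibitem{Be2} M.~Berger, \emph{Pincement riemannien et pincement holomorphe}, Ann. Scuola Norm. Sup. Pisa \textbf{14} (1960), 151--159.

\bibitem{Bl} D.~E. Blair, \emph{Riemannian geometry of contact and symplectic manifolds}, 2nd ed., Progress in Mathematics 203, Birkh{\"a}user, 2010.

\bibitem{Br} R.~L. Bryant, \emph{On the geometry of almost complex 6-manifolds}, Asian J. Math. \textbf{10} (2006), 561--605.

\bibitem{Ch} S.-S. Chern, \emph{On curvature and characteristic classes of a Riemann manifold}, Abh. Math. Sem. Univ. Hamburg \textbf{20} (1955), 117--126.

\bibitem{Gr} A.~Gray, \emph{Curvature identities for Hermitian and almost Hermitian manifolds}, T{\^o}hoku Math. J. \textbf{28} (1976), 601--612.

\bibitem{He} L.~Hern{\'a}ndez, \emph{K{\"a}hler manifolds and $1/4$-pinching}, Duke Math. J. \textbf{62} (1991), 601--611.

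\bibitem{HL} L.~Hern{\'a}ndez-Lamoneda, \emph{Curvature vs.\ almost Hermitian structures}, Geom. Dedicata \textbf{79} (2000), 205--218.

\bibitem{HZ} T.~Huang and P.~Zhang, \emph{Hirzebruch $\chi_y$-genus of compact almost K{\"a}hler manifold with negative sectional curvature}, arXiv:2604.27423.

\bibitem{Li} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. \textbf{3} (1996), 569--585.

\bibitem{MM} M.~J. Micallef and J.~D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. \textbf{127} (1988), 199--227.

\bibitem{OS} T.~Oguro and K.~Sekigawa, \emph{Non-existence of almost K{\"a}hler structure on hyperbolic spaces of dimension $2n\,(\geq4)$}, Math. Ann. \textbf{300} (1994), 317--329.

\bibitem{Ol} Z.~Olszak, \emph{A note on almost Kaehler manifolds}, Bull. Acad. Polon. Sci. \textbf{26} (1978), 139--141.

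\bibitem{Ta} C.~H. Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

\bibitem{YZ} S.-T. Yau and F.~Zheng, \emph{Negatively $\frac14$-pinched Riemannian metric on a compact K{\"a}hler manifold}, Invent. Math. \textbf{103} (1991), 527--535.

\end{thebibliography}

\end{document}
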